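\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\sc Proof}:}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\sc Proof of #1}:}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that conjugacy in Artin groups\\ of extra-large type is decidable in cubic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Holt and Rees \cite{HR} that the
conjugacy problem in an Artin group of extra-large type has a constructive
solution in cubic time. One curvature count reduces the problem to equations
in two-generator groups, and these are solved together by finding the
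components of a graph. No automatic structure is needed. The only substantial
result on Artin groups that we quote is the criterion of \cite{MM} for a word
in a two-generator group to be geodesic.
\end{abstract}

\section{Introduction}

The conjugacy problem was solved for Artin groups of extra-large type by Appel
and Schupp \cite{AS}, for those of large type by Appel \cite{Appel}, and for
all two-dimensional Artin groups by Huang and Osajda \cite{HO}. In the
extra-large case Holt and Rees \cite{HR} obtained the following complexity
bound. The purpose of this article is to prove it more simply.

\begin{theorem}\label{thm:main}
Let $G$ be an Artin group of extra-large type on $n$ generators. There is an
algorithm that decides whether two words of length at most $\ell$ are conjugate
in $G$, and finds a conjugator if they are, in time $O(\ell)$ for $n=2$ and
$O(n\ell^3)$ for $n>2$.
\end{theorem}

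Write ${}_m(a,b)$ for the word $aba\cdots$ of length $m$. The Artin group $G$
has a set $X$ of $n$ generators, a label $m_{ab}=m_{ba}$ for each two distinct
$a,b\in X$, and a relation ${}_{m_{ab}}(a,b)={}_{m_{ab}}(b,a)$ for each finite
label. It has {\em extra-large type} if every label lies in
$\{4,5,\ldots,\infty\}$. We let $K$ be one more than the largest finite label,
or $2$ if there is none. Time is measured on a random access machine, and
implied constants depend only on $K$.

A {\em letter} is a generator or its inverse. A {\em power} is a word $a^N$
with $a\in X$ and $N\in\Z$, so the empty word is a power. The {\em support} of
a word $w$ is the set of generators it involves, $|w|$ is its length, and
$\eps(w)$ is its exponent sum, which depends only on its conjugacy class.
Throughout, $P$ denotes a set of one or two generators, and $G_P$ is the Artin
group on $P$ with the label inherited from $G$. Equations in $G_P$ hold in $G$;
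we never need the converse.

The proof in \cite{HR} rests on three bodies of work: the conjugacy theorem
\cite[Theorem $4''$]{AS}, Peifer's biautomatic structure \cite{Peifer}, and the
theory of geodesics in Artin groups of large type \cite{HRauto,CHR}. It then
treats words in one, two and more generators by separate arguments, and bounds
the exponent of a conjugator by analysing sequences of critical words. We use
none of those results. A single diagram argument (Section~\ref{sec:taut})
covers all three cases, the exponent bound becomes a short count
(Lemma~\ref{lem:long}), and a graph search (Section~\ref{sec:three}) replaces
the automatic structure. Sections~\ref{sec:background} and~\ref{sec:dihedral}
deal with two-generator groups, and Section~\ref{sec:complexity} with the
running time.

Several of the ideas come from earlier work. Applying small cancellation theory
with all the relations of the groups $G_P$ as relators is the method of Appel
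and Schupp, and case (c) of Proposition~\ref{prop:structure} is a form of their
Theorem~$4''$. The curvature count is of a standard kind; see
\cite[Chapter V]{LS} and \cite{MW}. Cases (a) and (b) correspond to
\cite[Sections 4 and 5]{HR}, and to the conjugacy stability theorem of
\cite{CMV} for large type. From \cite{HR} we take the shortening move of
Lemma~\ref{lem:move}, the method of Section~\ref{sec:dihedral}, and the idea
that a long conjugating power forces a commutation relation. Our proof of that
last fact uses an analogue of the reflections attached to a word in a Coxeter
group.

The algorithm needs one notion of reduction. Call a word {\em slack} if it is a
word over some $P$ that is not geodesic in $G_P$. Call $w$ {\em taut} if there
is no cyclic conjugate $w^*$ of $w$ and letter $x$ for which $x^{-1}w^*x$ has a
slack prefix and a slack suffix that do not overlap. This plays the part of
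special cyclic reduction in \cite{AS}.

\begin{proofof}{Theorem~\ref{thm:main}}
Proposition~\ref{prop:dihedral} deals with $n=2$. For $n>2$, the algorithm
applies the following steps to its input $u,v$, and stops once it has an answer.
\begin{enumerate}
\item Replace $u$ and $v$ by taut conjugates. If either is now empty, answer
yes if both are, and no otherwise.
\item If $u$ and $v$ are words over some $P$ and are conjugate in $G_P$, answer
yes.
\item If each of $u$ and $v$ is a word over some $P$ that is conjugate in $G_P$
to a power, decide the conjugacy of the two powers by Lemma~\ref{lem:powers}.
\item Construct the graph $\Lambda$ of Section~\ref{sec:three}. Answer yes if
it has a closing vertex, as defined there, and no otherwise.
\end{enumerate}
By Proposition~\ref{prop:structure}, non-empty taut words are non-trivial in
$G$, so the answers given in Steps 1--3 are correct. Conjugate words that reach
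Step 4 must be in case (c) of that proposition, so the answer in Step 4 is
correct by Proposition~\ref{prop:graph}. Each positive answer comes with a
conjugator, which we combine with those recorded in Step 1. The running time is
bounded in Proposition~\ref{prop:complexity}.
\end{proofof}

\section{Background on Artin groups}\label{sec:background}

If $P$ has one element, or its label is infinite, then $G_P$ is free and its
geodesics are the freely reduced words. Otherwise let $P=\{a,b\}$ and
$m=m_{ab}$. The element $\Delta={}_m(a,b)={}_m(b,a)$ of $G_P$ is central if $m$
is even, and conjugation by it exchanges $a$ and $b$ if $m$ is odd. The words
${}_k(a,b)$ and ${}_k(b,a)$ are called {\em positive alternating}, and their
inverses {\em negative alternating}. Let $p^+(w)$ and $p^-(w)$ be the greatest
lengths, not exceeding $m$, of positive and of negative alternating subwords of
$w$. Mairesse and Math\'eus proved the following.

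\begin{proposition}[{\cite[Proposition 4.3]{MM}}]\label{prop:MM}
A freely reduced word $w$ over $P$ is geodesic in $G_P$ if and only if
$p^+(w)+p^-(w)\le m$. If the inequality is strict, then no other geodesic
represents the same element.
\end{proposition}

A {\em syllable} of a freely reduced word is a maximal non-empty subword that is
a power. The next lemma, which in essence goes back to \cite{AS}, is our only
use of the hypothesis $m\ge4$.

\begin{lemma}\label{lem:few}
The following hold for words over $P$.
\begin{enumerate}
\item[(1)] A freely reduced word with at most four syllables is geodesic.
\item[(2)] A geodesic that equals a product of at most three powers in $G_P$ is
freely equal to that product.
\item[(3)] A product of at most six powers that is trivial in $G_P$ is freely
trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $G_P$ is not free. An alternating subword contains at most
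one letter from each syllable, so $p^+(w)+p^-(w)$ is at most the number of
syllables of $w$. Proposition~\ref{prop:MM} now gives (1) and (2). For (3),
split the product into two halves and apply (1) and (2).
\end{proof}

For a word $w_1xw_2$ over $P$, define the {\em tag} of the displayed letter $x$
to be the element $w_1xw_1^{-1}$ of $G_P$.

\begin{lemma}\label{lem:move}
Given a slack word $w$ over $P$, we can find in time $O(|w|)$ a word $w'$ of
length $|w|-2$ that equals $w$ in $G_P$. In passing from $w$ to $w'$, the number
of letters with any given tag falls by at most $K$.
\end{lemma}
\begin{proof}
If $w$ is not freely reduced, cancel a pair of letters; the other tags are
unchanged. Otherwise Proposition~\ref{prop:MM} gives $w=w_1sw_2tw_3$, where $s$
and $t$ are alternating of opposite signs, each of length at most $m$, and
$|s|+|t|=m+1$. Let $e=\pm1$ be the sign of $s$. Then $s$ is a suffix of an
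alternating word for $\Delta^e$, and $t$ is a prefix of one for $\Delta^{-e}$.
So $s=s'\Delta^e$ and $t=\Delta^{-e}t'$ in $G_P$, with $|s'|=m-|s|$ and
$|t'|=m-|t|$. Put
\[ w'=w_1s'w_2't'w_3, \]
where $w_2'$ is obtained from $w_2$ by replacing each letter $x$ with the letter
$\Delta^ex\Delta^{-e}$. This word equals $w$ in $G_P$ and has length $|w|-2$.
The letters of $w_1$ and $w_3$ keep their tags. So do those of $w_2$, because
the prefix preceding such a letter $x$ is multiplied on the right by
$\Delta^{-e}$, while $x$ becomes $\Delta^ex\Delta^{-e}$. Only the $m+1\le K$
letters of $s$ and $t$ are lost.
\end{proof}

We shall also need a well-known criterion; compare \cite{Paris}. The {\em odd
graph} has vertex set $X$, with an edge $ab$ whenever $m_{ab}$ is finite and
odd.

\begin{lemma}\label{lem:powers}
Let $a,b\in X$ and $r\ne0$. Then $a^r$ and $b^s$ are conjugate in $G$ if and
only if $r=s$ and there is a path from $a$ to $b$ in the odd graph.
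\end{lemma}
\begin{proof}
The product of the elements $\Delta$ along such a path conjugates $a$ to $b$.
For the converse, apply the homomorphism $G\to\Z$ that sends the generators in
the component of $a$ to $1$ and all other generators to $0$.
\end{proof}

\section{Conjugacy in dihedral Artin groups}\label{sec:dihedral}

This section covers the case $n=2$ of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dihedral}
In $G_P$, equality and conjugacy of words can be decided, and conjugators
found, in linear time.
\end{proposition}
\begin{proof}
If $G_P$ is free, put $Z=1$. Otherwise let $P=\{a,b\}$, $m=m_{ab}$ and $z=ab$.
Then
\[ G_P=\langle a,z\mid az^{m/2}=z^{m/2}a\rangle \qquad\mbox{or}\qquad
   G_P=\langle \Delta,z\mid \Delta^2=z^m\rangle \]
according as $m$ is even or odd, and we put $Z=\langle z^{m/2}\rangle$ or
$Z=\langle z^m\rangle$ respectively. In every case $Z$ is central, $\eps$ is
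injective on $Z$, and $G_P/Z$ is a free product of at most two cyclic groups.
Hence $f^{-1}gf=h$ in $G_P$ if and only if this holds modulo $Z$ and
$\eps(g)=\eps(h)$. So it is enough to solve both problems in $G_P/Z$.

There, normal forms and their cyclic reductions are computed in linear time.
Two cyclically reduced normal forms are conjugate exactly when one is a cyclic
permutation of the other \cite[Theorem 4.2]{MKS}. String matching \cite{KMP}
tests this in linear time and finds the permutation, and so a conjugator.
\end{proof}

\section{Conjugacy of taut words}\label{sec:taut}

Observe first that {\em no cyclic conjugate of a taut word has a slack
subword}. For if $yg$ were one, with first letter $y$, we could take
$w^*=gw'y$ and $x=y^{-1}$, and then $x^{-1}w^*x=(yg)w'(yy^{-1})$. In particular,
taut words are cyclically reduced.

A {\em ladder} joining $u$ to $v$ consists of cyclic conjugates $u_1\cdots u_k$
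of $u$ and $v_1\cdots v_k$ of $v$, and powers $c_0,c_1,\ldots,c_k=c_0$, with the
following property. For each $t$, the words $u_t$ and $v_t$ have the same
support $P_t$, of size one or two, the powers $c_{t-1}$ and $c_t$ are words over
$P_t$, and
\begin{equation}\label{eq:cell}
c_{t-1}v_t=u_tc_t\quad\mbox{in }G_{P_t}.
\end{equation}
We read subscripts modulo $k$.

\begin{proposition}\label{prop:structure}
A non-empty taut word is non-trivial in $G$. If non-empty taut words $u,v$ are
conjugate in $G$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] They are words over some $P$, and are conjugate in $G_P$.
\item[(b)] Each is a word over some $P$ that is conjugate in $G_P$ to a power.
\item[(c)] They are joined by a ladder, and involve at least three generators.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose either that $u=1$ in $G$, or that $u$ and $v$ are non-trivial and
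conjugate. Van Kampen's lemma, or its annular version \cite[V.1, V.5]{LS}, gives
a connected labelled graph in the sphere that has one {\em outer} face labelled
$u$, or two labelled $u$ and $v^{-1}$, and whose other faces are labelled by
defining relators. Choose such a diagram with as few faces as possible.

\medskip\noindent{\bf Regions.}
Colour each relator face by the support of its label. Delete every edge that
has the same colour on both sides, and any vertices left isolated. The
components of the complement of the remaining graph $\Theta$ are the
{\em regions}. They are the outer faces, together with {\em inner} regions, each
of a single colour $P$. An inner region that is a disc has boundary label
trivial in $G_P$, and one that is an annulus has boundary labels conjugate in
$G_P$. Moreover:
\begin{quote}
$(*)$ No inner disc region has freely trivial boundary label.
\end{quote}
Otherwise its relators could be omitted from the free group identity expressed
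by the diagram, and van Kampen's construction would give a diagram with fewer
faces.

An edge of $\Theta$ is {\em outer} if it borders an outer face, and {\em inner}
otherwise. An inner edge separates two different colours. So a vertex of degree
$1$ could only occur inside an outer face, and there is none because $u$ and $v$
are cyclically reduced. Erase the vertices of degree $2$. Then $\Theta$ consists
of vertices of degree at least $3$, {\em arcs} joining them, and {\em circles}
with no vertex.

Two different colours share at most one generator, so the label of an inner arc
or circle is freely equal to a power. The label of an outer arc or circle that
borders a region of colour $P$ is geodesic in $G_P$, by tautness. It follows
from this and $(*)$ that no inner disc region is bounded by a circle.

\medskip\noindent{\bf Curvature.}
Give each corner of an outer face the angle $\pi$. Give a corner of an inner
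region the angle $2\pi/3$, $\pi/2$ or $0$, according as none, one or both of its
sides are outer. Define the curvature of a vertex to be $2\pi-\sum\theta$, and
that of a region $R$ to be $2\pi\chi(R)-\sum(\pi-\theta)$, where $\theta$ runs
over the angles at the vertex or in the region. With $V$ vertices and $E$ arcs
there are $2E$ corners, so the total curvature is
\[ 2\pi\Big(V-E+\sum_R\chi(R)\Big)=4\pi . \]
Each outer face contributes $2\pi$. We show that nothing else contributes
positively.

A vertex with no outer corner has at least three angles $2\pi/3$. A vertex with
just one has angles $\pi,\pi/2,\pi/2$, and further positive angles unless its
degree is $3$. A vertex with two or more has angle sum at least $2\pi$, with
equality only if it has exactly two and meets no inner arc. So vertices have
non-positive curvature.

Let an inner region $R$ have $e$ outer arcs, $d$ inner arcs, and $q$ corners
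between two inner arcs. Each end of an outer arc accounts for $\pi/2$ in
$\sum(\pi-\theta)$, so the curvature of $R$ is
\[ 2\pi\chi(R)-\pi e-\pi q/3 . \]
If $R$ is not a disc, then $\chi(R)\le0$. If it is a disc, then $(*)$ and
Lemma~\ref{lem:few} show that $q=d\ge7$ when $e=0$, and that $q=d-1\ge3$ when
$e=1$. So the curvature of $R$ is non-positive, and it vanishes only when $R$ is
\begin{enumerate}
\item[(A)] an annulus bounded by two circles;
\item[(B)] a disc with $e=2$ and $q=0$; or
\item[(C)] a disc with $e=1$ and $d=4$.
\end{enumerate}
Hence there must be two outer faces, which proves the first assertion, and all
vertices and inner regions have curvature zero.

\medskip\noindent{\bf Type (C) does not occur.}
Suppose that $R$ has type (C). Let $g$ be the label of its outer arc, read in
the direction of $u$ or $v$. The terminal vertex of this arc meets an inner arc
$\beta$, so it has degree $3$. Its third arc, with label $g'$, continues along
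the same outer face and borders the region $R'\ne R$ on the other side of
$\beta$. At the far end of $\beta$ the region $R$ has an angle $2\pi/3$. That
vertex has curvature zero, so it has no outer corner. Thus $R'$ has $q>0$, and
it too has type (C).

Let $\beta$, read away from the outer face, have label freely equal to $x^N$,
where $x$ is a letter and $N\ge0$. In the groups given by the colours of $R$ and
$R'$ we have
\[ g=y_1y_2y_3x^{-N}\qquad\mbox{and}\qquad g'=x^Ny_1'y_2'y_3', \]
for some powers $y_i,y_i'$. By $(*)$ and Lemma~\ref{lem:few}(2), each right-hand
side is freely reduced with four syllables. So $N>0$, and by
Lemma~\ref{lem:few}(1) these words are geodesics, of lengths $|g|$ and $|g'|$.
Hence $gx$ and $x^{-1}g'$ are slack. But $u$ or $v$ has a cyclic conjugate
$g'w'g$, and this contradicts tautness.

\medskip\noindent{\bf Conclusion.}
Suppose that some region has type (A). Across each of its circles lies an outer
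face or another region of type (A). So the two outer faces are connected by a
chain of annuli. If the chain has one member, then (a) holds. If it has more,
then its first and last members each have an inner circle, and (b) holds.

Otherwise all regions are discs, and $\Theta$ is connected. If $\Theta$ is a
circle, then $v$ is a cyclic conjugate of $u$, and they are joined by a ladder
of single letters. If not, define a {\em cell} to be an inner region, or an arc
with outer faces on both sides. All inner regions have type (B), so every cell
has two outer sides and two ends, each end being an inner arc or a vertex with
two outer corners. Each such arc or vertex is an end of cells exactly twice.
The cells therefore form one closed chain, whose two sides are the boundaries of
the two outer faces.

Divide the cells that are arcs into single letters. Let $u_t,v_t$ be the labels
of the sides of the $t$-th cell, and $c_{t-1},c_t$ the freely reduced labels of
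its ends. Then (\ref{eq:cell}) holds. For a cell of colour $P$, both $u_t$ and
$v_t$ have support $P$: if one were a power, then the other would be a geodesic
equal to a product of three powers, contrary to $(*)$ and
Lemma~\ref{lem:few}(2). So we have a ladder. If it involves at most two
generators, then the equations (\ref{eq:cell}) together give (a), and otherwise
(c) holds.
\end{proof}

\section{Conjugacy of words involving three or more generators}\label{sec:three}

Let $u,v$ be non-empty taut words of length at most $\ell$. A {\em block} of a
word is an occurrence of a subword that involves exactly two generators and is
maximal among the subwords over those two.

The vertices of the undirected graph $\Lambda$ are the triples $(i,j,c)$, where
$0\le i\le2|u|$, $0\le j\le2|v|$, and $c$ is a power of length at most
$(2K+4)\ell$. We regard $i$ and $j$ as positions between letters in $uu$ and
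$vv$. For $i\le i'$ and $j\le j'$, let $g$ be the subword of $uu$ from $i$ to
$i'$, and $h$ the subword of $vv$ from $j$ to $j'$. Join $(i,j,c)$ to
$(i',j',c')$ when $c,c'$ are words over $P$ with $ch=gc'$ in $G_P$, and either
\begin{itemize}
\item $gh$ is a single letter, with support $P$ (the edge is a {\em slide}); or
\item $g$ and $h$ are blocks, both with support $P$ (the edge is a {\em jump}).
\end{itemize}
Call $(i,j,c)$ a {\em closing vertex} if $(i+|u|,j+|v|,c)$ is a vertex in the
same component. Finally, put $f(i,j,c)=\bar u_i\,c\,\bar v_j^{-1}\in G$, where
$\bar u_i$ and $\bar v_j$ are the prefixes of $uu$ and $vv$ of lengths $i$ and
$j$.

\begin{proposition}\label{prop:graph}
The value of $f$ at a closing vertex conjugates $u$ to $v$. If $u$ and $v$ are
joined by a ladder and involve at least three generators, then $\Lambda$ has a
closing vertex.
\end{proposition}
\begin{proof}
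The equation $ch=gc'$ shows that $f$ is constant on components. Also
$f(i+|u|,j+|v|,c)=u\,f(i,j,c)\,v^{-1}$. So at a closing vertex $f=ufv^{-1}$, that
is, $f^{-1}uf=v$.

For the second assertion, choose a ladder with $k$ minimal; note that $k\ge2$.
Neither of $P_t,P_{t+1}$ contains the other, since otherwise we could omit $c_t$
and merge the two equations.

We may assume that $|c_0|\le2K\ell$. If some $c_t$ satisfies this bound, we just
renumber. If none does, then Lemma~\ref{lem:long} below applies to every
equation (\ref{eq:cell}), and allows us to subtract the exponent of $c_0$ from
the exponents of all the $c_t$.

Locate $u_1\cdots u_k$ in $uu$ and $v_1\cdots v_k$ in $vv$. Let $z_t$ be the
triple formed by the positions that follow $u_1\cdots u_t$ and $v_1\cdots v_t$
and the power $c_t$. Ignoring for the moment the bound on the lengths of powers,
we join $z_{t-1}$ to $z_t$. If $|P_t|=1$, slides suffice. If $|P_t|=2$, let
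$\alpha u_t\beta$ and $\alpha'v_t\beta'$ be the blocks containing $u_t$ and
$v_t$. Both $u_{t+1}$ and $v_{t+1}$ involve a generator outside $P_t$, so
$\beta$ and $\beta'$ are prefixes of them. Thus $\beta,\beta',c_t$ are words over
$P_t\cap P_{t+1}$, which has at most one element. Similarly
$\alpha,\alpha',c_{t-1}$ are words over $P_{t-1}\cap P_t$. So slides lead from
$z_{t-1}$ to the starts of the two blocks, and from their ends to $z_t$. A jump
completes the path, because
\[ (\alpha c_{t-1}\alpha'^{-1})(\alpha'v_t\beta')
  =(\alpha u_t\beta)(\beta^{-1}c_t\beta')\quad\mbox{in }G_{P_t}. \]

This gives a path from $z_0$ to $z_k$. Since $\eps(f)$ is constant along it,
each of its triples $(i,j,c)$ has $|c|\le|c_0|+2|u|+2|v|\le(2K+4)\ell$. So the
path lies in $\Lambda$, and $z_0$ is a closing vertex.
\end{proof}

\begin{lemma}\label{lem:long}
Let $g,h$ be words over $P$, and let $a,b\in P$, possibly equal. Suppose that
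$a^Nh=gb^M$ in $G_P$. Then $M-N=\eps(h)-\eps(g)$, and either
$|N|\le K(|g|+|h|)$ or $ag=gb$ in $G_P$. If $ag=gb$, then the equation remains
true when the same integer is added to $M$ and $N$.
\end{lemma}
\begin{proof}
Exponent sums give the first claim. By Lemma~\ref{lem:few}(2), the only geodesic
equal to $w=g^{-1}a^Nh$ is $b^M$. So repeated use of Lemma~\ref{lem:move} turns
$w$ into $b^M$, and the number of moves is
\[ \tfrac12\big(|g|+|h|+|N|-|M|\big)\le|g|+|h|. \]
The $|N|$ letters of $a^N$ in $w$ all have the same tag $g^{-1}a^{\pm1}g$. If
$|N|>K(|g|+|h|)$, then some letter of $b^M$ still has this tag. Thus
$g^{-1}a^{\pm1}g=b^{\pm1}$, and the signs agree by exponent sums. Finally, if
$ag=gb$ then the equation is equivalent to $h=gb^{M-N}$.
\end{proof}

\section{Complexity}\label{sec:complexity}

It remains to bound the cost of the four steps.

\begin{proposition}\label{prop:complexity}
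For $n>2$, the algorithm in the proof of Theorem~\ref{thm:main} runs in time
$O(n\ell^3)$.
\end{proposition}
\begin{proof}
We number the steps as before.
\begin{enumerate}
\item For each cyclic conjugate $w^*$ of the current word $w$ and each letter
$x$, find the shortest slack prefix and the shortest slack suffix of
$x^{-1}w^*x$, if they exist. By Proposition~\ref{prop:MM}, one scan from each
end does this. So testing $w$ for tautness takes time $O(n\ell^2)$. If the test
fails, apply Lemma~\ref{lem:move} to both the prefix and the suffix. This gives
a conjugate of $w$ of length $|w|-2$, with a known conjugator. There are
$O(\ell)$ rounds, so the total is $O(n\ell^3)$.

\item At most $n$ sets $P$ contain the support of $u$. By
Proposition~\ref{prop:dihedral}, trying them all takes time $O(n\ell)$.

\item The only powers to compare with $u$ in $G_P$ are the $a^{\eps(u)}$ with
$a\in P$, and likewise for $v$. A spanning forest of the odd graph depends only
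on $G$ and, as in \cite{HR}, we compute this data in advance. So this step also
takes time $O(n\ell)$.

\item The graph $\Lambda$ has $O(n\ell^3)$ vertices, and at most four slides at
each. To list the jumps, fix blocks $g,h$ with support $P$, and generators
$a,b\in P$. We need the solutions of $a^Nh=gb^M$, in which $N$ determines $M$.
By Lemma~\ref{lem:long}, if $ag=gb$ then a single test settles all $O(\ell)$
values of $N$, and if not then only the values $|N|\le K(|g|+|h|)$ need testing.
Each test takes time $O(|g|+|h|)$ by Proposition~\ref{prop:dihedral}. So the
pair $g,h$ costs $O(\ell+|g|^2+|h|^2)$.

A letter lies in at most two blocks, since such a block is determined by one of
the two syllables next to its own. So the blocks of $uu$ and $vv$ have total
length $O(\ell)$, and all jumps are listed in time $O(\ell^3)$. Finding the
components of $\Lambda$, and then looking for a closing vertex, takes time
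linear in the size of $\Lambda$, which is $O(n\ell^3)$.
\end{enumerate}
\end{proof}

\end{document}
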